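\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\tn}{\tilde{n}}
\newcommand{\tr}{\tilde{r}}

\title{Signotopes with few plus signs: a short proof by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signotopes encode a large class of pseudohyperplane arrangements and are the elements of the higher Bruhat orders.
Bergold, Egeling, and Hoang (2025) proved that for $p\le r$, the poset of $r$-signotopes on $n$ elements with at most $p$ plus signs depends only on $p$ and $n-r$.
We give a short and self-contained proof of their theorem.
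Writing subsets as binary words, we pass from rank $r$ to rank $r+1$ by doubling the $k$-th one of every word with a plus sign.
A suitable $k$ exists because two $(r+1)$-sets have at most one $r$-subset in common.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about arrangements of pseudolines and pseudohyperplanes can be turned into questions about sign patterns.
Signotopes are patterns of this kind, and in rank~$3$ they describe pseudoline arrangements~\cite{FW01}.
Counting them is difficult.
For fixed rank $r\ge 3$ their number is $2^{\Theta(n^{r-1})}$ by a result of Balko~\cite{Balko19}, whose bounds were improved by Chau~\cite{Chau24}, but exact formulas are known in few cases.
This note concerns signotopes with few plus signs, where the situation is much more regular.

Throughout, $[n]=\{1,\dots,n\}$.
For a set $X=\{x_1<\dots<x_{r+1}\}$ we write $X_t=X\setminus\{x_t\}$.

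\begin{definition}[Signotope]
Let $1\le r\le n$ and let $\sigma\colon\binom{[n]}{r}\to\{+,-\}$ be a sign function.
The \emph{series} of an $(r+1)$-subset $X$ of $[n]$ is the sequence
\[
    \big(\sigma(X_1),\dots,\sigma(X_{r+1})\big).
\]
If no series changes sign more than once, then $\sigma$ is an \emph{$r$-signotope} on $n$ elements.
We write $\calS_{\le p}(n,r)$ for the set of those with $|\sigma^{-1}(+)|\le p$.
\end{definition}

We abbreviate $\sigma^{-1}(+)\subseteq\rho^{-1}(+)$ by $\sigma\subseteq\rho$.

\begin{definition}[Higher Bruhat order]
A \emph{single step} leads from a signotope $\sigma$ to a signotope $\rho$ if $\sigma\subseteq\rho$ and $\rho$ has exactly one more plus sign than $\sigma$.
The \emph{higher Bruhat order} $\preceq$ is the reflexive and transitive closure of this relation.
\end{definition}

These orders go back to Manin and Schechtman~\cite{MS89}.
Their description by sign patterns is due to Ziegler~\cite{Ziegler93}, who also interpreted their elements as one-element extensions of a cyclic hyperplane arrangement in dimension $n-r$.
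Bergold, Egeling, and Hoang discovered that the lowest levels depend on this dimension alone.

\begin{theorem}[Bergold, Egeling, and Hoang~\cite{BEH25}]
\label{thm:main}
Let $1\le r\le n$ and $1\le\tr\le\tn$ with $n-r=\tn-\tr$, and let $0\le p\le\min\{r,\tr\}$.
Then $\calS_{\le p}(n,r)$ and $\calS_{\le p}(\tn,\tr)$, both ordered by $\preceq$, are isomorphic.
The isomorphism can be chosen to preserve the number of plus signs.
\end{theorem}

The proof in~\cite{BEH25} is the only one we know of.
It splits the plus signs into connected components in the graph of the cyclic arrangement, confines each component by distance estimates, and identifies it with a generalized Ferrers diagram.
A further case analysis determines which components can occur together.

Our proof treats all plus signs at once and needs no graph, no decomposition, and no classification.
It uses only the two definitions above.
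The bijection it produces is the one found in~\cite[Section~6]{BEH25}, and we also take from~\cite{BEH25} the distinction between left-aligned and right-aligned series.
The new ingredients are the notion of a cut and the description of the bijection as the doubling of one letter.
The inverse operation resembles the contraction studied by Chau~\cite{Chau24}, but the element that it removes varies from subset to subset.
Section~\ref{sec:overview} sets up the notation and outlines the argument, which is carried out in Sections~\ref{sec:cuts}--\ref{sec:proof}.

\section{Proof overview for Theorem~\ref{thm:main}}
\label{sec:overview}

\subsection{Binary words}
We identify a subset of $[n]$ with its characteristic word, so that $\binom{[n]}{r}$ becomes the set $W(n,r)$ of binary words of length $n$ with $r$ ones.
The word $X_t$ then arises from $X$ by turning its $t$-th one into a zero.
A \emph{plus word} of $\sigma$ is a word in $\sigma^{-1}(+)$.

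For a word $R$ with at least $k$ ones, let $D_kR$ be obtained by \emph{doubling} the $k$-th one, that is, replacing it by $11$.
Let $E_kR$ be obtained by \emph{erasing} the $k$-th one, which shortens the word.
For example, $D_2(01010)=010110$ and $E_2(01010)=0100$.
The following is immediate.

\begin{observation}
\label{ob:words}
\leavevmode
\begin{enumerate}[label=(\alph*)]
    \item We have $E_kD_kR=R$, so $D_k$ is injective. Its image consists of the words whose $k$-th and $(k+1)$-st ones are adjacent.
    \item If $R$ has no zero between its $k$-th and its $l$-th one, then $D_kR=D_lR$ and $E_kR=E_lR$.
\end{enumerate}
\end{observation}

For a sign function $\sigma$, we denote by $D_k\sigma$ the sign function whose plus words are the words $D_kR$ with $\sigma(R)=+$.
We define $E_k\sigma$ in the same way.

\subsection{Proof strategy}
We raise the rank one step at a time.

\begin{proposition}
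\label{prop:step}
For $1\le r\le n$ there are mutually inverse maps
\[
    D\colon\calS_{\le r}(n,r)\to\calS_{\le r}(n+1,r+1)
    \quad\text{and}\quad
    E\colon\calS_{\le r}(n+1,r+1)\to\calS_{\le r}(n,r),
\]
both of which preserve $\subseteq$ and the number of plus signs.
\end{proposition}

The maps will be $D_k$ and $E_k$, for an index $k$ that depends on the signotope.
To see what is required of $k$, take the $2$-signotope $\sigma$ with plus words $0110$ and $1010$.
The series of $1110$ is $(+,+,-)$.
Doubling the first one separates these two plus signs: under $D_1\sigma$, the series of $11110$ is $(+,-,+,-)$.
Doubling the second one gives $(+,+,-,-)$ instead.
So $k$ should never split the plus signs of a series.
In Section~\ref{sec:cuts} we find such a $k$, and in Section~\ref{sec:doubling} we show that nothing more is needed.

\section{Cuts of a signotope}
\label{sec:cuts}

Given $k\in[r]$, we call the first $k$ entries of a series its \emph{head} and the remaining entries its \emph{tail}.
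Both parts are nonempty.

\begin{definition}[Cut]
An index $k\in[r]$ is a \emph{cut} of an $r$-signotope if no series has a plus sign in both its head and its tail.
\end{definition}

\begin{lemma}
\label{lem:exists}
Let $1\le p\le r$ and $\sigma\in\calS_{\le p}(n,r)$.
Then there is a $k\in[p]$ such that $k,k+1,\dots,k+r-p$ are all cuts of $\sigma$.
\end{lemma}

\begin{proof}
A series lists the signs of $r+1>p$ different words, so it contains a minus sign.
If it also contains a plus sign, it is either \emph{left-aligned}, of the form $+\dots+-\dots-$, or \emph{right-aligned}, of the form $-\dots-+\dots+$.
Let $k\in[p]$ be the largest number of plus signs in a left-aligned series, and let $k=1$ if there is no such series.

A right-aligned series with $m$ plus signs satisfies $m\le p+1-k$.
This is clear for $k=1$.
Otherwise, compare it with a left-aligned series with $k$ plus signs.
The two series belong to different $(r+1)$-sets, and these share at most one $r$-subset.
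Hence $k+m-1\le p$.

Now split all series after position $l$, where $k\le l\le k+r-p$.
Heads have length $l\ge k$, and tails have length $r+1-l\ge p+1-k$.
Thus a left-aligned series has all its plus signs in the head, and a right-aligned series has them all in the tail.
\end{proof}

The next lemma will show both that the choice of a cut does not matter and that doubling can be undone.

\begin{lemma}
\label{lem:two}
If $k<l$ are cuts of a signotope $\sigma$, then no plus word of $\sigma$ has a zero between its $k$-th and its $l$-th one.
\end{lemma}

\begin{proof}
Otherwise, turn such a zero into a one.
It becomes the $t$-th one of a word $X$, where $k<t\le l$ and $\sigma(X_t)=+$.
The series of $X$ starts with a minus sign because $k$ is a cut, and it ends with a minus sign because $l$ is a cut.
So it changes sign twice, a contradiction.
\end{proof}

\section{Doubling at a cut}
\label{sec:doubling}

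In this section we fix $k\in[r]$ and an arbitrary sign function $\sigma$ on $W(n,r)$, and we take heads and tails with respect to $k$.
Every word $Y\in W(n+1,r+2)$ can be written as below, and erasing its $(k+1)$-st one gives a word $X\in W(n,r+1)$:
\begin{equation}
\label{eq:XY}
    Y=U\,1\,0^{a}\,1\,0^{b}\,1\,V,
    \qquad
    X=U\,1\,0^{a+b}\,1\,V.
\end{equation}
Here $U$ contains exactly $k-1$ ones, and $0^a$ is a block of $a\ge0$ zeros.

\begin{lemma}
\label{lem:series}
Let $X$ and $Y$ be as in~\eqref{eq:XY}, and let the series of $X$ under $\sigma$ have head $H$ and tail $T$.
Then the series of $Y$ under $D_k\sigma$ is $(H',-,T')$, where
\[
    H'=\begin{cases} H & \text{if } b=0,\\ (-,\dots,-) & \text{if } b>0,\end{cases}
    \qquad
    T'=\begin{cases} T & \text{if } a=0,\\ (-,\dots,-) & \text{if } a>0.\end{cases}
\]
\end{lemma}

\begin{proof}
The word $Y_t$ has a minus sign unless its $k$-th and $(k+1)$-st ones are adjacent.
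We locate these two ones among the three ones of $Y$ displayed in~\eqref{eq:XY}.
For $t\le k$ they are the second and the third, which are adjacent exactly if $b=0$, and then $Y_t=D_k(X_t)$.
For $t=k+1$ they are the first and the third, which are never adjacent.
For $t\ge k+2$ they are the first and the second, which are adjacent exactly if $a=0$, and then $Y_t=D_k(X_{t-1})$.
\end{proof}

\begin{lemma}
\label{lem:doubling}
Suppose that $\sigma$ has at most $r$ plus words.
Then $\sigma$ is a signotope with cut $k$ if and only if $D_k\sigma$ is a signotope with cut $k$.
\end{lemma}

\begin{proof}
Being a signotope with cut $k$ means that every series has three properties:
\begin{enumerate}[label=(\roman*)]
    \item in the head, no minus sign precedes a plus sign;
    \item in the tail, no plus sign precedes a minus sign;
    \item the head or the tail has no plus sign.
\end{enumerate}
By Lemma~\ref{lem:series}, these properties pass from $\sigma$ to $D_k\sigma$.

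Conversely, assume that they hold for $D_k\sigma$.
Write an arbitrary $X\in W(n,r+1)$ as $U\,1\,0^c\,1\,V$, with $k-1$ ones in $U$.
Lemma~\ref{lem:series} with $(a,b)=(c,0)$ gives (i) for the series of $X$, and with $(a,b)=(0,c)$ it gives (ii).
If $c=0$, it gives (iii) as well.

It remains to exclude that $c\ge1$ and (iii) fails for $X$.
In that case $X_1$ and $X_{r+1}$ are plus words, by (i) and (ii).
Choose a position in the block $0^c$, and put a one there in $X_1$ and in $X_{r+1}$.
Call the resulting words $X'$ and $X''$, respectively.
The new one is the $k$-th one of $X'$ and the $(k+1)$-st one of $X''$, so $X'_k=X_1$ and $X''_{k+1}=X_{r+1}$ are plus words.
We already know (i) and (ii) for all series of $\sigma$, and therefore
\[
    X'_1,\dots,X'_k
    \quad\text{and}\quad
    X''_{k+1},\dots,X''_{r+1}
\]
are all plus words.
At the position of the last one of $X$, the words in the first list have a one and those in the second list have a zero.
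So we have found $r+1$ different plus words, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
For $\sigma\in\calS_{\le r}(n,r)$ and $\tau\in\calS_{\le r}(n+1,r+1)$, define
\[
    D\sigma=D_k\sigma\ \text{ for any cut $k$ of $\sigma$},
    \qquad
    E\tau=E_k\tau\ \text{ for any cut $k$ of $\tau$}.
\]
Cuts exist by Lemma~\ref{lem:exists}, and the choice is irrelevant by Lemma~\ref{lem:two} and Observation~\ref{ob:words}(b).

Let $k$ be a cut of $\sigma$.
Then $D\sigma=D_k\sigma$ has as many plus words as $\sigma$, and it is a signotope with cut $k$ by Lemma~\ref{lem:doubling}.
Hence $ED\sigma=E_kD_k\sigma=\sigma$.

Since $\tau$ has rank $r+1$ and at most $r$ plus words, Lemma~\ref{lem:exists} provides a $k\in[r]$ such that both $k$ and $k+1$ are cuts of $\tau$.
By Lemma~\ref{lem:two}, all plus words of $\tau$ lie in the image of $D_k$, so $\tau=D_k(E_k\tau)$.
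Thus $E\tau=E_k\tau$ has as many plus words as $\tau$, and it is a signotope with cut $k$ by Lemma~\ref{lem:doubling}.
Hence $DE\tau=D_kE_k\tau=\tau$.

Finally, let $\sigma\subseteq\rho$ in $\calS_{\le r}(n,r)$.
A cut $k$ of $\rho$ is also a cut of $\sigma$, so $D\sigma=D_k\sigma\subseteq D_k\rho=D\rho$.
The same argument applies to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $r\le\tr$.
Composing $\tr-r$ bijections from Proposition~\ref{prop:step}, each restricted to signotopes with at most $p$ plus signs, gives a bijection from $\calS_{\le p}(n,r)$ to $\calS_{\le p}(\tn,\tr)$.
This bijection and its inverse preserve $\subseteq$ and the number of plus signs, and hence single steps.
A chain of single steps between two signotopes with at most $p$ plus signs contains only such signotopes.
Therefore $\preceq$ is preserved in both directions.
\end{proof}

\section{Concluding remarks}

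The bijection of~\cite[Section~6]{BEH25} acts on the complement of each plus set $R$.
It adds $\tn-n$ to an element $z\notin R$ if the series of $R\cup\{z\}$ is right-aligned, and it fixes $z$ otherwise.
If $k$ is a cut, that series is right-aligned exactly when $z$ lies to the right of the $k$-th element of $R$.
So for $r\le\tr$ their map equals $D_k$ applied $\tr-r$ times, and this is our map, because $k$ remains a cut after each doubling.

The bound on the number of plus signs enters only in Lemma~\ref{lem:exists} and in the last paragraph of the proof of Lemma~\ref{lem:doubling}.
It is needed in both places.
For $r=k=1$, let $\sigma$ have the two plus words $100$ and $001$.
Then $\sigma$ has no cut, although $D_1\sigma$, with plus words $1100$ and $0011$, is a signotope with cut~$1$.
Theorem~\ref{thm:main} itself can fail for $p=\min\{r,\tr\}+1$, as shown in~\cite[Section~8]{BEH25}.

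Our argument compares the lower levels of two higher Bruhat orders without listing their elements.
It therefore does not replace the description by Ferrers diagrams as a tool for computing the sizes of these levels, for which we refer to~\cite[Section~7]{BEH25}.

\end{document}
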